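\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
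\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{\mathcal{A}^{\mathrm{hom}}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Defect modes in high-contrast random media:\\ a short proof of decay and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Capoferri, Cherdantsev and Vel\v{c}i\'c on the eigenvalues created by a compact defect in a random medium of double porosity type. In the gaps of the limiting spectrum these eigenvalues converge, with multiplicity, to those of a two-scale operator, and the eigenfunctions decay at a uniform exponential rate and converge strongly in the two-scale sense. We derive all of this from one weighted estimate for the inhomogeneous equation and one weak passage to the limit. No quasimodes are constructed and no two-scale compactness is used. The decay rate is the original one, and the boundary of the defect is only required to have measure zero.

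\medskip
\noindent{\bf 2020 MSC classes:} primary 35B27, 35P05; secondary 35B40, 35R60, 74Q15.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about waves trapped by a defect in a random composite. The composite consists of a stiff \emph{matrix} and of soft \emph{inclusions}, whose size is of order $\e$ and whose stiffness is of order $\e^2$. The \emph{defect} is a bounded region, independent of $\e$, occupied by another stiff material. Resonances of the inclusions can open gaps in the spectrum, and the defect can place eigenvalues in these gaps. One would like to describe such \emph{defect modes} as $\e\to0$.

Let us recall what is known. Figotin and Klein \cite{FK} showed that a compact perturbation of a divergence form operator can create exponentially localised modes in a spectral gap. For \emph{periodic} high-contrast media, Zhikov \cite{Zh1,Zh2} identified a two-scale limiting operator and described its gaps by means of a function $\beta(\lambda)$. Kamotski and Smyshlyaev \cite{KS} then used asymptotic expansions to approximate the defect eigenvalues of the limiting operator. Cherdantsev \cite{Ch} obtained the converse statement by proving that the eigenfunctions decay uniformly in $\e$.

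For \emph{random} media without a defect, the spectral theory is due to Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{ChChV1,ChChV2}. In the whole space, rare arrangements of inclusions contribute to the spectrum, so that $\beta$ has to be replaced by a larger function $\beta_\infty$. Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{CCV} carried the qualitative results of \cite{KS,Ch} over to the gaps determined by $\beta_\infty$. To our knowledge, theirs is the only proof available in the random case. It has three main parts. The first constructs quasimodes from correctors, flux correctors, a further auxiliary field and two cut-offs, and relies on gradient bounds across the boundary of the defect. The second is an Agmon estimate. The third is an argument by stochastic two-scale compactness. In addition, the proof calls on the spectral inclusion theorem of \cite{ChChV2} and on the stability of the essential spectrum, both for fixed $\e$ and in the limit.

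The purpose of this paper is to show that a streamlined version of the second part, together with the div--curl lemma, is enough. Our argument rests on three observations.
\begin{enumerate}[(1)]
\item The inclusions can be eliminated once and for all. Up to a small error in $L^2$, a solution is an explicit oscillating factor times a function $v$, and $v$ solves a Schr\"odinger equation in the perforated medium. This formula replaces two-scale compactness.
\item If the Agmon estimate is proved with a right-hand side, it also excludes essential spectrum. This replaces the spectral inclusion and stability theorems.
\item If there were too few eigenvalues near a limiting one, we could solve the equation boundedly with a resonant source supported in the defect. The weak limit of the solutions would violate the Fredholm alternative. This replaces the quasimodes.
\end{enumerate}

Several ingredients are borrowed. Harmonic extension into the inclusions, and its use in Agmon's test function \cite{Ag}, come from \cite{Ch,CCV}. Subtracting a mean value on each inclusion is a device of \cite[Section~5]{CCV}. We identify the limiting flux by the method of Murat and Tartar \cite{MT}. Bonhomme, Duerinckx and Gloria \cite{BDG} have already treated the coercive problem ($\lambda=-1$, bounded domain, no defect) without two-scale compactness, and our formula \eqref{profile} is the counterpart of their corrector result. Finally, (3) is a variant of the familiar principle that resolvent convergence prevents loss of spectrum, used for high-contrast problems in \cite{Zh1,Ch}. Placing the source in the defect is what allows us to manage with weak limits.

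\section{Statement of the problem}

We adopt the setting of \cite{CCV}. Let $d\ge2$. We write $\|\cdot\|$, $\|\cdot\|_U$ and $\|\cdot\|_{H^1}$ for the norms of $L^2(\R^d)$, $L^2(U)$ and $H^1(\R^d)$, and we put $\square^L:=[-L/2,L/2]^d$. All functions are real-valued.

Let $(\Omega,\mathcal F,P)$ be a probability space whose elements are open subsets of $\R^d$, and on which the translations $T_y\omega:=\omega-y$ act measurably, ergodically and preserving $P$.

\begin{assumption}\label{geometry}
Every $\omega\in\Omega$ has connected complement and is a disjoint union of domains $\omega^k$, $k\in\mathbb N$, of diameter less than $1/2$. For each $k$ there are an open set $\B^k$ and a unit cube $Q^k$ such that
\[
\ov{\omega^k}\subset\B^k\subset Q^k,\qquad \omega\cap\B^k=\omega^k .
\]
The collar $\B^k\setminus\ov{\omega^k}$ has boundary $\partial\B^k\cup\partial\omega^k$ and is minimally smooth (that is, uniformly Lipschitz in the sense of \cite[Chapter~VI, \S3.3]{St}), with constants independent of $k$ and $\omega$.
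\end{assumption}

This is \cite[Assumption~2.2]{CCV}. We have spelt out that the collar surrounds the inclusion, as it does in the extension theorem of \cite{ChChV2} on which \cite{CCV} relies.

Random variables carry a bar, and $g(y):=\ov g(T_y\omega)$ is the \emph{realisation} of $\ov g$. In particular, $\ov\chi(\omega):=\one_\omega(0)$ has realisation $\chi=\one_\omega$. The space $H^1(\Omega)$ consists of those $\ov g\in L^2(\Omega)$ whose realisations lie in $H^1_{\rm loc}(\R^d)$ and satisfy $\E|\nabla_yg|^2<\infty$. In the subspaces $L^2_0(\Omega)$ and $H^1_0(\Omega)$ the realisations vanish outside $\omega$. We denote by $-\Delta_\Omega$ the self-adjoint operator in $L^2_0(\Omega)$ with quadratic form $\E|\nabla_yg|^2$ on $H^1_0(\Omega)$, and by $\Sigma$ its spectrum.

The defect $\D$ is a bounded open set with $|\partial\D|=0$. We write $\D^c:=\R^d\setminus\D$ and fix a ball $B$ containing all points within distance $1$ of $\D$. For $0<\e<1$, let $\I^\e$ be the union of those sets $\e\omega^k$ which do not meet $\ov\D$, and let $\M^\e:=\R^d\setminus\ov{\I^\e\cup\D}$. Given symmetric positive definite matrices $A_1$ and $A_2$, put
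\[
a^\e:=\one_{\M^\e}A_1+\one_\D A_2,\qquad A^\e:=a^\e+\e^2\one_{\I^\e}\mathrm{Id},\qquad \gamma:=\max\sigma(A_1).
\]
The homogenised matrix of the perforated medium is given by
\[
A_1^{\rm hom}\xi\cdot\xi:=\inf_{\ov p}\E\big[(1-\ov\chi)A_1(\xi+\ov p)\cdot(\xi+\ov p)\big],
\]
where $\ov p\in L^2(\Omega)$ runs over the vector fields of mean zero whose realisations are gradients. We set $a^0:=\one_{\D^c}A_1^{\rm hom}+\one_\D A_2$.

\begin{definition}
The operator $\A^\e$ is the self-adjoint operator in $L^2(\R^d)$ with quadratic form $\int A^\e\nabla u\cdot\nabla u$ on $H^1(\R^d)$. The \emph{limiting operator} $\Ah$ is the self-adjoint operator in
\[
H:=L^2(\R^d)+L^2(\D^c;L^2_0(\Omega))\subset L^2(\R^d\times\Omega)
\]
with quadratic form
\[
\int_{\R^d}a^0\nabla v\cdot\nabla v+\int_{\D^c}\E|\nabla_yz|^2,\qquad v+\ov z\in H^1(\R^d)+L^2(\D^c;H^1_0(\Omega)).
\]
Here $\ov z$ is extended by zero to $x\in\D$.
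\end{definition}

For $\lambda\notin\Sigma$ put $\ov b_\lambda:=(-\Delta_\Omega-\lambda)^{-1}\ov\chi$ and
\begin{equation}\label{beta}
\beta(\lambda):=\lambda+\lambda^2\E[\ov b_\lambda],\qquad
\beta_\infty(\lambda):=\liminf_{L\to\infty}\ \sup_{y\in\R^d}\frac1{L^d}\int_{y+\square^L}(\lambda+\lambda^2b_\lambda).
\end{equation}
The second quantity is invariant under translations of $\omega$, hence almost surely deterministic, and $\beta\le\beta_\infty$ by the ergodic theorem. The \emph{gaps} are the components of the complement of
\[
\G:=\Sigma\cup\ov{\{\lambda\notin\Sigma\,|\,\beta_\infty(\lambda)\ge0\}} .
\]

The following background facts are all that we import from homogenisation theory. None of them involves $\A^\e$ or the defect.

\begin{theorem}[Standard facts]\label{facts}\leavevmode
\begin{enumerate}[(i)]
\item \emph{Ergodic theorem \cite[Chapter~7]{JKO}.} If $\ov g\in L^2(\Omega)$, then almost surely $g(\cdot/\e)\rightharpoonup\E[\ov g]$ in $L^2_{\rm loc}(\R^d)$. For bounded $\ov g$ the convergence is weak-$*$ in $L^\infty(\R^d)$.
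\item \emph{Extension \cite[Theorem~3.8]{ChChV2}.} If $v\in H^1(\B^k)$ is harmonic in $\omega^k$, then $\|\nabla v\|_{\omega^k}\le C\|\nabla v\|_{\B^k\setminus\omega^k}$, with $C$ independent of $k$ and $\omega$.
\item \emph{Correctors \cite[\S8.1]{JKO}, \cite[Lemma~D.3]{ChChV2}.} The matrix $A_1^{\rm hom}$ is positive definite, and the infimum defining it is attained at some $\ov p_\xi$. The field $\ov\jmath_\xi:=(1-\ov\chi)A_1(\xi+\ov p_\xi)$ has divergence-free realisations $j_\xi$ and mean $A_1^{\rm hom}\xi$.
\item \emph{Dirichlet Laplacians \cite[Section~4]{ChChV2}.} Almost surely $\Sigma=\ov{\bigcup_k\sigma(-\Delta_{\omega^k})}$, and $b_\lambda=(-\Delta_{\omega^k}-\lambda)^{-1}1$ on each $\omega^k$. Here $\Delta_{\omega^k}$ is the Dirichlet Laplacian on $\omega^k$.
\end{enumerate}
\end{theorem}

\section{Main results}

The three theorems below are Theorems~3.1, 3.3 and~3.5 of \cite{CCV}. They hold for all $\omega$ in a set of full measure which does not depend on $\lambda_0$. We denote the discrete spectrum by $\sigma_d$, and $\e$ may be restricted to any sequence tending to zero.

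\begin{theorem}\label{main1}
If $\lambda_0\in\R\setminus\G$ is an eigenvalue of $\Ah$, then $\dist(\lambda_0,\sigma_d(\A^\e))\to0$ as $\e\to0$.
\end{theorem}

For the second theorem, recall from \cite{ZP} that $u^\e$ converges \emph{strongly stochastically two-scale} to $\ov u\in L^2(\R^d\times\Omega)$ if $\|u^\e\|\to\|\ov u\|_{L^2(\R^d\times\Omega)}$ and
\[
\int u^\e(x)\varphi(x)g(x/\e)\,dx\to\int\varphi(x)\,\E[\ov u(x,\cdot)\ov g]\,dx
\]
for all $\varphi\in C_0^\infty(\R^d)$ and all test variables $\ov g$. As usual (see \cite[\S3.1]{ChChV2}), $\ov g$ runs over a fixed countable dense family of smooth bounded random variables. Any countable family of bounded ones will do in what follows.

\begin{theorem}\label{main2}
Suppose that $\A^\e u^\e=\lambda_\e u^\e$, $\|u^\e\|=1$ and $\lambda_\e\to\lambda_0\notin\G$.
\begin{enumerate}[(a)]
\item If $0<\alpha<\sqrt{|\beta_\infty(\lambda_0)|/\gamma}$, then $\|e^{\alpha|x|}u^\e\|\le C$ for all sufficiently small $\e$, with $C$ independent of $\e$.
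\item We have $\lambda_0\in\sigma_d(\Ah)$. Along a subsequence, $u^\e$ converges strongly stochastically two-scale to an eigenfunction of $\Ah$ with eigenvalue $\lambda_0$. This eigenfunction has the form $(1+\lambda_0\one_{\D^c}\ov b_{\lambda_0})v$ with $v\in H^1(\R^d)$, and
\begin{equation}\label{profile}
\big\|u^\e-\big(1+\lambda_0\one_{\D^c}\,b_{\lambda_0}(\cdot/\e)\big)v\big\|\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

The last theorem compares multiplicities. Eigenvalues are repeated according to multiplicity.

\begin{theorem}\label{main3}
Let $\lambda_0\in\R\setminus\G$.
\begin{enumerate}[(a)]
\item If, along a sequence $\e\to0$, the operator $\A^\e$ has $m$ eigenvalues which tend to $\lambda_0$, then $\lambda_0$ is an eigenvalue of $\Ah$ of multiplicity at least $m$.
\item If $\lambda_0$ is an eigenvalue of $\Ah$ of multiplicity $m$, then for all small $\e$ there are $m$ eigenvalues $\lambda_{\e,1},\dots,\lambda_{\e,m}\in\sigma_d(\A^\e)$, each of which tends to $\lambda_0$ as $\e\to0$.
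\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CCV} the boundary of the defect is of class $C^{1,\alpha}$, whereas we only need $|\partial\D|=0$. Like \cite{CCV}, we obtain no rate of convergence. Quasimodes remain the natural tool for that purpose, see \cite{KS}.
\end{remark}

The rest of the paper is organised as follows. Section~\ref{sec:estimate} establishes the weighted estimate. In Section~\ref{sec:limit} we pass to the limit and prove Theorem~\ref{main2}. Section~\ref{sec:count} contains the proof of Theorem~\ref{main3}, of which Theorem~\ref{main1} is a special case. Two classical lemmata are recalled, with proofs, in Appendix~\ref{app}.

\section{A weighted estimate in the gaps of $\G$}\label{sec:estimate}

From now on we write $\lambda$ for the point $\lambda_0\notin\G$, so that $\lambda\notin\Sigma$ and $\beta(\lambda)\le\beta_\infty(\lambda)<0$. For $u\in H^1(\R^d)$, let $\wt u$ be the function which is harmonic in $\I^\e$ and satisfies $u-\wt u\in H^1_0(\I^\e)$. We use the bounded weights
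\[
\psi(x):=e^{\alpha\min(|x|,R)},\qquad \alpha\ge0,\quad R>0,
\]
for which $|\nabla\psi|\le\alpha\psi$. Constants $C$ may depend on $\omega$, $\lambda$ and $\alpha$, but never on $\e$, $R$, $k$ or $u$. The aim of this section is the following result.

\begin{theorem}\label{key}
Let $0\le\alpha<\sqrt{|\beta_\infty(\lambda)|/\gamma}$. There are $C,\e_0>0$ such that
\begin{equation}\label{keyest}
\|\psi u\|+\|\psi\wt u\|_{H^1}\le C\big(\|\psi(\A^\e-\lambda)u\|+\|\wt u\|_B\big)
\end{equation}
for all $\e<\e_0$, $R>0$ and $u\in\dom\A^\e$.
\end{theorem}

\subsection{Preparatory lemmata}

\begin{lemma}\label{resolvent}
For $\mu\notin\Sigma$, the resolvent $S_\mu:=(-\Delta_{\omega^k}-\mu)^{-1}$ is bounded from $L^2$ to $H^1_0$ and from $L^\infty$ to $L^\infty$, uniformly in $k$ and locally uniformly in $\mu$. The map $\mu\mapsto b_\mu$ is locally Lipschitz with values in $L^\infty(\R^d)$.
\end{lemma}

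\begin{proof}
Let $h=S_\mu g$. By Theorem~\ref{facts}(iv) we have $\|h\|_{\omega^k}\le\|g\|_{\omega^k}/\dist(\mu,\Sigma)$, and the identity $\int|\nabla h|^2=\int(\mu h+g)h$ gives the first bound. Next, writing $\Delta$ for $\Delta_{\omega^k}$,
\[
h=e^{\mu}e^{\Delta}h+\int_0^1e^{\mu t}e^{t\Delta}g\,dt .
\]
The Dirichlet heat kernel is dominated by the Gaussian one, and $|\omega^k|\le1$. Hence $\|h\|_{L^\infty}\le e^{|\mu|}(\|h\|_{\omega^k}+\|g\|_{L^\infty})\le C\|g\|_{L^\infty}$. The last claim follows from $b_\mu-b_\nu=(\mu-\nu)S_\mu S_\nu1$.
\end{proof}

We can now fix $\omega$. We require that Theorem~\ref{facts}(iii) and (iv) hold, and that the ergodic theorem holds for $\ov p_\xi$ and $\ov\jmath_\xi$ with $\xi$ in the standard basis. For every rational $\mu\notin\Sigma$ we also require that $\beta_\infty(\mu)$ takes its deterministic value, and that the ergodic theorem holds for $\ov b_\mu$, $\ov b{}_\mu^{\,2}$, $\ov g$ and $\ov b_\mu\ov g$, where $\ov g$ is any test variable. These are countably many conditions, and Lemma~\ref{resolvent} extends them to all $\mu\notin\Sigma$. The remainder of the argument is deterministic.

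The cubes $Q^k$ have bounded overlap. Indeed, by minimal smoothness each point of $\partial\omega^k$ is the vertex of an open cone of fixed size which avoids the closed collar. This cone lies in $\omega^k$, so the disjoint sets $\omega^k$ have volumes bounded from below. Moreover, $\psi$ varies by a factor of at most $e^{\alpha\sqrt d}$ on $\e Q^k$. Consequently, \emph{an inequality between $L^2$ norms over subsets of $\e Q^k$ may be weighted by $\psi$, squared and summed over $k$.}

Applied to Theorem~\ref{facts}(ii), this gives $\|\psi\nabla\wt u\|^2\le C\int\psi^2a^\e\nabla\wt u\cdot\nabla\wt u$. Since $|\nabla\psi|\le\alpha\psi$, we deduce that
\begin{equation}\label{coercive}
\|w\|_{H^1}^2\le C\Big(\int a^\e\nabla w\cdot\nabla w+\|w\|^2\Big)\qquad\text{for }w=\psi\wt u .
\end{equation}
The Friedrichs inequality on each inclusion gives $\|u-\wt u\|\le\e\|\nabla(u-\wt u)\|\le\e\|\nabla u\|_{\I^\e}$. Together with \eqref{coercive} for $\alpha=0$, this shows that for $u\in\dom\A^\e$
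\begin{equation}\label{energy}
\|\wt u\|_{H^1}^2\le C\Big(\int A^\e\nabla u\cdot\nabla u+\|u\|^2\Big)\le C\big(\|(\A^\e-\lambda)u\|+\|u\|\big)^2 .
\end{equation}

The next lemma eliminates the inclusions. It involves the uniformly bounded functions
\[
b^\e:=\one_{\I^\e}\,b_\lambda(\cdot/\e),\qquad q^\e:=\lambda+\lambda^2b^\e .
\]

\begin{lemma}\label{eliminate}
Let $(\A^\e-\lambda)u=f$. Put $v:=\wt u$, $r:=u-(1+\lambda b^\e)v$ and $F:=\e^2\one_{\I^\e}\nabla u$. Then
\begin{equation}\label{reduced}
-\Div(a^\e\nabla v+F)=q^\e v+\lambda r+f\qquad\text{in }H^{-1}(\R^d),
\end{equation}
and
\begin{equation}\label{remainder}
\|\psi r\|+\|\psi F\|\le C\big(\|\psi f\|_{\I^\e}+\e\|\psi v\|_{H^1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{reduced} is the equation $-\Div A^\e\nabla u=\lambda u+f$ in the new notation. Both $r$ and $F$ vanish outside $\I^\e$. On an inclusion $U=\e\omega^k\subset\I^\e$, let $S:=(-\e^2\Delta_U-\lambda)^{-1}$. Then $S1=b^\e$, and $\|Sg\|_U+\e\|\nabla Sg\|_U\le C\|g\|_U$ by Lemma~\ref{resolvent}. As $v$ is harmonic in $U$, we have $u-v=S(f+\lambda v)$. Therefore, with $c$ the mean of $v$ over $\e Q^k$,
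\[
r=Sf+\lambda S(v-c)-\lambda b^\e(v-c),\qquad F=\e^2\nabla v+\e^2\nabla S(f+\lambda v)\qquad\text{in }U.
\]
The Poincar\'e inequality in the cube $\e Q^k$ now yields
\[
\|r\|_U+\|F\|_U\le C\big(\|f\|_U+\e\|v\|_U+\e\|\nabla v\|_{\e Q^k}\big).
\]
Weighting by $\psi$, squaring and summing, we obtain \eqref{remainder}.
\end{proof}

The potential $q^\e$ need not be negative pointwise, but away from the defect it is negative on average.

\begin{lemma}\label{average}
For every $\eta>0$ there is $C$ such that, for all $w\in H^1(\R^d)$,
\[
\int q^\e w^2\le(\beta_\infty(\lambda)+\eta)\|w\|^2+C\e\|w\|_{H^1}^2+C\|w\|_B^2 .
\]
\end{lemma}

\begin{proof}
Let $q:=\lambda+\lambda^2b_\lambda$. Since $q^\e=q(\cdot/\e)$ outside $B$, it suffices to estimate $\int q(\cdot/\e)w^2$. By \eqref{beta} there is $L$ such that $\ell(y):=L^{-d}\int_{\square^L}q(y+h)\,dh\le\beta_\infty(\lambda)+\eta$ for all $y$. A change of variables gives
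\[
\int(q-\ell)(x/\e)\,w(x)^2\,dx=\frac1{L^d}\int_{\square^L}\int q(x/\e)\big(w(x)^2-w(x-\e h)^2\big)\,dx\,dh ,
\]
and the right-hand side is at most $C\e\|\nabla(w^2)\|_{L^1}\le C\e\|w\|_{H^1}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}

We keep the notation of Lemma~\ref{eliminate}, and put $w:=\psi v$ and $2\eta:=|\beta_\infty(\lambda)|-\gamma\alpha^2>0$. Test \eqref{reduced} with $\psi^2v=\psi w$. Since $a^\e\nabla v\cdot\nabla(\psi^2v)=a^\e\nabla w\cdot\nabla w-(a^\e\nabla\psi\cdot\nabla\psi)v^2$, we get
\[
\int a^\e\nabla w\cdot\nabla w=\int(a^\e\nabla\psi\cdot\nabla\psi)v^2+\int q^\e w^2+\int(\lambda r+f)\psi w-\int F\cdot\nabla(\psi w).
\]
The first term on the right is at most $\gamma\alpha^2\|w\|^2+C\|v\|_B^2$. The second is bounded by Lemma~\ref{average}. By \eqref{remainder}, the last two are at most $C(\|\psi f\|+\e\|w\|_{H^1})\|w\|_{H^1}$. As $\gamma\alpha^2+\beta_\infty(\lambda)+\eta=-\eta$ and $\psi\le C$ on $B$, it follows that
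\[
\int a^\e\nabla w\cdot\nabla w+\eta\|w\|^2\le C\big(\|\psi f\|\,\|w\|_{H^1}+\e\|w\|_{H^1}^2+\|v\|_B^2\big).
\]
By \eqref{coercive}, the left-hand side controls $\|w\|_{H^1}^2$. Hence $\|w\|_{H^1}\le C(\|\psi f\|+\|v\|_B)$ for small $\e$. The same bound holds for $\|\psi u\|$, because $\psi u=(1+\lambda b^\e)w+\psi r$. \qed

\begin{corollary}\label{discrete}
There is $\delta_0>0$ such that, for all small $\e$, the spectrum of $\A^\e$ in $(\lambda-\delta_0,\lambda+\delta_0)$ is discrete.
\end{corollary}

\begin{proof}
By \eqref{energy} and Rellich's theorem, $u\mapsto\wt u|_B$ is compact from $\dom\A^\e$ to $L^2(B)$. Apply Lemma~\ref{weyl} to \eqref{keyest} with $\alpha=0$.
\end{proof}

\section{Decay and two-scale convergence of eigenfunctions}\label{sec:limit}

In this section we pass to the limit in \eqref{reduced} and prove Theorem~\ref{main2}. The limit is expressed in terms of the symmetric operator $\cL:H^1(\R^d)\to H^{-1}(\R^d)$ given by
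\[
\cL v:=-\Div a^0\nabla v-q^0v,\qquad q^0:=\lambda\one_\D+\beta(\lambda)\one_{\D^c}.
\]
We put $\cN:=\ker\cL$ and $Jv:=(1+\lambda\one_{\D^c}\ov b_\lambda)v\in H$.

\subsection{The limiting equation}

\begin{lemma}\label{limitop}
The point $\lambda$ is not in the essential spectrum of $\Ah$, and $J$ is a bijection from $\cN$ onto $\ker(\Ah-\lambda)$. An element of $\cN$ which vanishes on $\D$ is zero.
\end{lemma}

\begin{proof}
Testing separately with the microscopic and macroscopic components, we see that the equation $(\Ah-\lambda)(v+\ov z)=\ov f$ is equivalent to the system
\[
\ov z(x)=\one_{\D^c}(x)(-\Delta_\Omega-\lambda)^{-1}\big[\ov\chi\,(\lambda v(x)+\ov f(x))\big],\qquad
-\Div a^0\nabla v=\lambda v+\E[\lambda\ov z+\ov f].
\]
With $\ov r:=\one_{\D^c}(-\Delta_\Omega-\lambda)^{-1}[\ov\chi\,\ov f]$, which satisfies $\|\ov r\|_H\le C\|\ov f\|_H$, the system reads
\begin{equation}\label{system}
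v+\ov z=Jv+\ov r,\qquad \cL v=\E[\lambda\ov r+\ov f].
\end{equation}
The case $\ov f=0$ identifies the kernel. Since $a^0$ is uniformly positive definite and $\beta(\lambda)<0$, pairing $\cL v$ with $v$ gives
\[
\|v\|_{H^1}\le C\big(\|\cL v\|+\|v\|_\D\big).
\]
This proves the last assertion, and also that $J$ is injective on $\cN$, because $Jv=v$ on $\D$. Combined with \eqref{system}, it gives
\[
\|v+\ov z\|_H+\|v\|_{H^1}\le C\big(\|\ov f\|_H+\|v\|_\D\big).
\]
As $\|v\|_\D\le\|v+\ov z\|_H$, the graph norm of $\Ah$ controls $\|v\|_{H^1}$. Thus $v+\ov z\mapsto v|_\D$ is compact from $\dom\Ah$ to $L^2(\D)$, and Lemma~\ref{weyl} applies.
\end{proof}

\begin{lemma}\label{limit}
Let $(\A^\e-\lambda)u^\e=f^\e$, where $\|u^\e\|\le C$ and $f^\e\to f$ in $L^2(\R^d)$, with $f=0$ outside $\D$. Then, along a subsequence, $v^\e:=\wt{u^\e}$ converges weakly in $H^1(\R^d)$ to some $v$, and
\[
\cL v=f,\qquad \|u^\e-(1+\lambda b^\e)v^\e\|\to0 .
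\]
\end{lemma}

\begin{proof}
By \eqref{energy}, $v^\e$ is bounded in $H^1(\R^d)$. Since $\|f^\e\|_{\I^\e}\le\|f^\e-f\|$, estimate \eqref{remainder} with $\alpha=0$ shows that the remainders $r^\e$ and $F^\e$ tend to zero in $L^2(\R^d)$. This proves the second claim. Along a subsequence, $v^\e\to v$ weakly in $H^1(\R^d)$ and strongly in $L^2_{\rm loc}(\R^d)$, and
\[
\Phi^\e:=a^\e\nabla v^\e+F^\e\rightharpoonup\Phi\qquad\text{in }L^2(\R^d).
\]
The function $b^\e$ differs from $\one_{\D^c}b_\lambda(\cdot/\e)$ only within distance $\e$ of $\partial\D$, so
\begin{equation}\label{layer}
b^\e-\one_{\D^c}\,b_\lambda(\cdot/\e)\to0\quad\text{boundedly and almost everywhere}.
\end{equation}
By the ergodic theorem, $q^\e\to q^0$ weakly-$*$ in $L^\infty(\R^d)$. Hence \eqref{reduced} gives $-\Div\Phi=q^0v+f$.

It remains to check that $\Phi=a^0\nabla v$ almost everywhere. In $\D$ this is clear. On a ball whose closure does not meet $\ov\D$, the symmetry of $A_1$ gives, for small $\e$ and every basis vector $\xi$,
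\[
(\Phi^\e-F^\e)\cdot\big(\xi+p_\xi(\cdot/\e)\big)=\nabla v^\e\cdot j_\xi(\cdot/\e).
\]
Here $\xi+p_\xi(\cdot/\e)$ is a gradient with weak limit $\xi$, and $j_\xi(\cdot/\e)$ is divergence-free with weak limit $A_1^{\rm hom}\xi$. Moreover, $F^\e\to0$ strongly and $\Div\Phi^\e=-\lambda u^\e-f^\e$ is bounded in $L^2$. Applying Lemma~\ref{divcurl} to both sides, we get $\Phi\cdot\xi=\nabla v\cdot A_1^{\rm hom}\xi$. Since $|\partial\D|=0$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

(a) Let $v^\e:=\wt{u^\e}$. We have $(\A^\e-\lambda)u^\e=(\lambda_\e-\lambda)u^\e$, and $\|v^\e\|_B\le C$ by \eqref{energy}. Theorem~\ref{key} therefore gives
\[
\|\psi u^\e\|+\|\psi v^\e\|_{H^1}\le C|\lambda_\e-\lambda|\,\|\psi u^\e\|+C .
\]
For small $\e$ the first term on the right, which is finite, can be absorbed. Letting $R\to\infty$, we obtain
\begin{equation}\label{decay}
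\|e^{\alpha|x|}u^\e\|+\|e^{\alpha|x|}v^\e\|\le C .
\end{equation}

(b) Lemma~\ref{limit} applies with $f=0$. Along a subsequence, $v^\e\to v\in\cN$ in $L^2_{\rm loc}(\R^d)$, and hence in $L^2(\R^d)$ by \eqref{decay}. The second conclusion of that lemma and \eqref{layer} now give \eqref{profile}.

By \eqref{profile} and the ergodic theorem for $\ov g$ and $\ov b_\lambda\ov g$,
\[
\int u^\e\varphi\,g(\cdot/\e)\to\int\varphi\,\E[(Jv)\,\ov g].
\]
Similarly, if $u_1^\e$ and $u_2^\e$ satisfy \eqref{profile} with limits $v_1$ and $v_2$, the ergodic theorem for $\ov b_\lambda$ and $\ov b{}_\lambda^{\,2}$ gives
\begin{equation}\label{products}
\int u_1^\e u_2^\e\to\int\E\big[(1+\lambda\one_{\D^c}\ov b_\lambda)^2\big]v_1v_2=(Jv_1,Jv_2)_H .
\end{equation}
In particular $\|Jv\|_H=1$, and $u^\e$ converges to $Jv$ strongly stochastically two-scale. By Lemma~\ref{limitop}, $Jv$ is an eigenfunction of $\Ah$ and $\lambda\in\sigma_d(\Ah)$. \qed

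\section{Conservation of multiplicity}\label{sec:count}

We conclude by counting the eigenvalues of $\A^\e$ near $\lambda$.

\begin{proof}[Proof of Theorem~\ref{main3}]
(a) Choose $m$ corresponding orthonormal eigenfunctions of $\A^\e$, and apply Theorem~\ref{main2}(b) to each of them along a common subsequence. By \eqref{products}, their limits are $m$ orthonormal elements of $\ker(\Ah-\lambda)$.

(b) Let $0<\delta<\delta_0$, with $\delta_0$ as in Corollary~\ref{discrete}, and let $E^\e$ be the spectral projection of $\A^\e$ for the interval $(\lambda-\delta,\lambda+\delta)$. We claim that $E^\e$ has rank at least $m$ for all small $\e$.

Suppose instead that the rank is less than $m$ along a sequence $\e\to0$. By Lemma~\ref{limitop}, the space $\cN$ has finite dimension $m$, and $\|\cdot\|_\D$ is a norm on it. Counting dimensions, we find $h^\e\in\cN$ such that
\[
\|h^\e\|_\D=1,\qquad E^\e(\one_\D h^\e)=0 .
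\]
By the spectral theorem, the equation $(\A^\e-\lambda)u^\e=\one_\D h^\e$ has a solution with $\|u^\e\|\le1/\delta$. Along a subsequence, $h^\e\to h$ in $\cN$, and Lemma~\ref{limit} provides $v\in H^1(\R^d)$ with $\cL v=\one_\D h$. As $\cL$ is symmetric and $\cL h=0$,
\[
1=\int_\D h^2=\langle\cL v,h\rangle=\langle\cL h,v\rangle=0,
\]
a contradiction. This proves the claim.

By Corollary~\ref{discrete}, the range of $E^\e$ is spanned by eigenfunctions belonging to the discrete spectrum. Since $\delta$ can be taken arbitrarily small, the $m$ eigenvalues of $\A^\e$ closest to $\lambda$ lie in $\sigma_d(\A^\e)$ and tend to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The multiplicity of $\lambda$ is finite by Lemma~\ref{limitop}, so Theorem~\ref{main3}(b) applies.
\end{proof}

\begin{appendices}

\section{Two classical lemmata}\label{app}

The first lemma is a form of Weyl's criterion. The second is the elementary case of the div--curl lemma of Murat and Tartar \cite{MT}.

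\begin{lemma}\label{weyl}
Let $T$ be self-adjoint, and let $K$ be a compact operator from $\dom T$, with the graph norm, to a Hilbert space. If $\|u\|\le C_0(\|(T-\lambda)u\|+\|Ku\|)$ for all $u\in\dom T$, then $T$ has no essential spectrum within distance less than $1/C_0$ of $\lambda$.
\end{lemma}

\begin{proof}
If $\mu$ is in the essential spectrum, there are unit vectors $u_n\rightharpoonup0$ with $(T-\mu)u_n\to0$. They tend weakly to zero in $\dom T$, so $Ku_n\to0$. In the limit the hypothesis gives $1\le C_0|\mu-\lambda|$.
\end{proof}

\begin{lemma}\label{divcurl}
Let $U$ be a ball. Suppose that $\nabla\phi_n\rightharpoonup\nabla\phi$ and $j_n\rightharpoonup j$ in $L^2(U)$, and that $\Div j_n$ is bounded in $L^2(U)$. Then $j_n\cdot\nabla\phi_n\to j\cdot\nabla\phi$ in the sense of distributions.
\end{lemma}

\begin{proof}
After subtracting mean values, $\phi_n\to\phi$ in $L^2(U)$ by Rellich's theorem. Also $\Div j_n\rightharpoonup\Div j$ in $L^2(U)$. For $\varphi\in C_0^\infty(U)$ we may therefore pass to the limit in
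\[
\int\varphi\,j_n\cdot\nabla\phi_n=-\int\phi_n\big(\varphi\Div j_n+j_n\cdot\nabla\varphi\big).\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
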